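# Chains of rapid P-points: a short proof and the role of commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Verner proved under CH that a Rudin–Keisler chain of rapid P-points of length less than $\mathfrak c^+$, with commuting witnessing maps, is bounded by a rapid P-point. We give a one-page proof of a more general extension theorem. Their statement omits the commutativity of the maps, which their proof assumes "without loss of generality". In a separate section we show that it cannot be omitted: under CH, some $\omega_1$-chain of rapid P-points has no P-point above it.

## 1. Introduction

Ultrafilters are nonprincipal and live on countable sets. We write $\mathcal U\le_{RK}\mathcal V$ if $\mathcal U=g(\mathcal V)=\{X:g^{-1}[X]\in\mathcal V\}$ for some map $g$. A *chain* is a $\le_{RK}$-increasing sequence $\langle\mathcal U_\alpha:\alpha<\delta\rangle$. It is *coherent* if there are maps $\pi_{\beta\alpha}$, with $\pi_{\alpha\alpha}=\mathrm{id}$, such that for all $\alpha\le\beta\le\gamma<\delta$,
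$$\pi_{\beta\alpha}(\mathcal U_\beta)=\mathcal U_\alpha,\qquad \pi_{\beta\alpha}\circ\pi_{\gamma\beta}=\pi_{\gamma\alpha}\ \text{ on a set in }\mathcal U_\gamma .$$

### Previous results

Blass [2] proved under MA that every $\omega$-chain of P-points is bounded by a P-point. Starosolski [10] obtained this from $\mathfrak b=\mathfrak c$. Kuzeljević and Raghavan [5] constructed a chain of rapid P-points of length $\mathfrak c^+$ under CH. The strongest boundedness result is the main theorem of [9]; see also the survey [6]. I know of no proof other than the original one.

**Theorem 1 (Raghavan–Verner).** *Assume CH. Every coherent chain of rapid P-points of length less than $\mathfrak c^+$ is bounded above by a rapid P-point. If the length has countable cofinality, coherence is not needed.*

The statement printed in [9] does not mention coherence. Its proof says "without loss of generality we may assume that the maps commute", and the concluding section of [9] describes the result as one about chains given "together with a commuting sequence" of witnessing maps. I do not prove the statement with coherence deleted, because Theorem 3 below refutes it.

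### What is new

The first contribution is a short proof of Theorem 1. It gives the following more general result, which has the form of Kolmogorov's extension theorem and does not require a chain. Given maps $g_\xi:\omega\to\omega$ and a finite set $s$ of indices, define $g_s:\omega\to\omega^s$ by $g_s(n)=\langle g_\xi(n):\xi\in s\rangle$.

**Theorem 2.** *Assume CH. For each nonempty finite $s\subseteq\omega_1$ let $\mathcal W_s$ be a rapid P-point on $\omega^s$. Suppose that restriction $\omega^t\to\omega^s$ sends $\mathcal W_t$ to $\mathcal W_s$ whenever $s\subseteq t$. Then there are a rapid P-point $\mathcal V$ on $\omega$ and maps $g_\xi$ $(\xi<\omega_1)$ such that $g_s(\mathcal V)=\mathcal W_s$ for all $s$.*

From [9] we keep the plan of building a tower together with the maps $g_\xi$, so that the tower meets their fibres in large sets. The simplification is to take each new set of the tower to be a union of small disjoint samples from the old fibres, and only then to define the new map on it. One greedy selection does all the work. The auxiliary growth functions of [9], the upper bounds on fibres, the partitions of fibres and the finite-to-one requirements are no longer needed.

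The second contribution shows that Theorem 1 is the correct form of the result.

**Theorem 3.** *Assume CH. There is a strictly increasing $\omega_1$-chain of rapid P-points that has no P-point as an upper bound.*

Section 2 contains the entire proof of Theorems 1 and 2. Section 3 proves Theorem 3 and is not used in Section 2.

## 2. The short proof

An ultrafilter $\mathcal W$ on $\omega$ is a *P-point* if any countably many of its members have a pseudointersection in $\mathcal W$. It is *rapid* if for each increasing $f:\omega\to\omega$ some $X\in\mathcal W$ satisfies $|X\cap f(k)|\le k$ for all $k$. The bound $k$ may be replaced by $k^3$: apply the weaker condition to $k\mapsto f((k+1)^3)$. It is standard that a nonprincipal image of a rapid P-point is a rapid P-point. In particular, the notion makes sense on any countable set.

We use the following well-known selection property.

**(S)** *If $\mathcal W$ is a rapid P-point and $B_0,B_1,\ldots\in\mathcal W$, there are $x_k\in B_k$ with $\{x_k:k<\omega\}\in\mathcal W$.*

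Indeed, take $B\in\mathcal W$ and an increasing $f$ with $B\setminus f(k)\subseteq B_k$ for all $k$. By rapidity, $B$ has a subset $\{x_0<x_1<\cdots\}\in\mathcal W$ with $x_k\ge f(k)$ for all $k$.

### Proof of Theorem 2

Once $g_s$ is defined, call $T\subseteq\omega$ *$s$-large* if
$$\{x\in\omega^s:|T\cap g_s^{-1}(x)|\ge N\}\in\mathcal W_s\quad\text{for every }N<\omega .$$
For $s=\emptyset$, the only fibre of $g_s$ is $\omega$, and $s$-large means infinite. Two facts are immediate.

* **(L1)** If $T$ is $s$-large and $T\subseteq^*T'\cup T''$, then $T'$ or $T''$ is $s$-large.
* **(L2)** If $T$ is $t$-large and $s\subseteq t$, then $T$ is $s$-large, because $g_t^{-1}(x)\subseteq g_s^{-1}(x{\restriction}s)$.

By CH, let $(A_\xi,f_\xi)$, $\xi<\omega_1$, list all pairs consisting of a subset of $\omega$ and an increasing function. We construct maps $g_\xi$ and sets $T_\xi\subseteq\omega$ such that:

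1. $T_\xi\subseteq^*T_\eta$ for all $\eta<\xi$;
2. $T_\xi$ is contained in $A_\xi$ or disjoint from it;
3. $|T_\xi\cap f_\xi(k)|\le k^3$ for all $k$;
4. $T_\xi$ is $s$-large for every finite $s\subseteq\xi+1$.

At stage $\xi$, write $\xi$ as a union of finite sets $s_0\subseteq s_1\subseteq\cdots$. Put $t_k=s_k\cup\{\xi\}$ and $R_k=\bigcap_{\eta\in s_k}T_\eta$, where the empty intersection is $\omega$. By (1) and (4) at stage $\max s_k$, the set $R_k$ is $s_k$-large. (This is trivial if $s_k=\emptyset$.)

By (L1) there is $A\in\{A_\xi,\omega\setminus A_\xi\}$ such that $A\cap R_k$ is $s_k$-large for infinitely many $k$. Since the $R_k$ decrease, (L2) shows that $A\cap R_k$ is $s_m$-large for all $k$ and $m$.

For each $m$, apply (S) to $\mathcal W_{t_m}$. It gives a set $\{x_{m,k}:k>m\}\in\mathcal W_{t_m}$ such that
$$X_{m,k}=A\cap R_k\cap g_{s_m}^{-1}(x_{m,k}{\restriction}s_m)$$
has at least $f_\xi(k)+k^3$ elements.

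Now proceed in rounds $k=1,2,\dots$. In round $k$, for each $m<k$ in turn, choose a $k$-element set
$$Y_{m,k}\subseteq X_{m,k}\setminus f_\xi(k)$$
disjoint from all sets chosen before. This is possible because the first $k$ rounds use only $1^2+\dots+k^2\le k^3$ points. Put
$$T_\xi=\bigcup_{m<k<\omega}Y_{m,k},\qquad g_\xi(n)=x_{m,k}(\xi)\ \text{ for }n\in Y_{m,k},$$
and let $g_\xi$ be $0$ outside $T_\xi$.

Every point chosen in round $k$ or later lies in $(A\cap R_k)\setminus f_\xi(k)$. This gives (1), (2) and (3). The map $g_{t_m}$ has the constant value $x_{m,k}$ on the $k$-element set $Y_{m,k}$, and every tail of $\{x_{m,k}:k>m\}$ belongs to $\mathcal W_{t_m}$. So $T_\xi$ is $t_m$-large for each $m$, and (L2) gives (4).

Let $\mathcal V=\{X\subseteq\omega:T_\xi\subseteq^*X\text{ for some }\xi\}$. The $T_\xi$ are infinite, so by (1)–(3), $\mathcal V$ is a rapid P-point. By (1) and (4), each $X\in\mathcal V$ is $s$-large for every $s$, and so $g_s[X]\in\mathcal W_s$. Hence $g_s(\mathcal V)=\mathcal W_s$. ∎

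### Proof of Theorem 1

List the indices of the chain as $\alpha_\xi$, $\xi<\omega_1$, allowing repetitions. For nonempty finite $s\subseteq\omega_1$, take an index $\beta\ge\max_{\xi\in s}\alpha_\xi$, and let $\mathcal W_s$ be the image of $\mathcal U_\beta$ under
$$n\mapsto\langle\pi_{\beta\alpha_\xi}(n):\xi\in s\rangle .$$
By coherence, this rapid P-point does not depend on $\beta$. So Theorem 2 applies, and it gives a rapid P-point $\mathcal V$ with $g_\xi(\mathcal V)=\mathcal U_{\alpha_\xi}$ for all $\xi$.

If the length has countable cofinality, pass to a cofinal $\omega$-sequence, which may be constant. That sequence is coherent, since we can compose maps between consecutive terms. ∎

**Remark.** If $\alpha_\xi\le\alpha_\eta$, then $g_\xi=\pi_{\alpha_\eta\alpha_\xi}\circ g_\eta$ on a set in $\mathcal V$, because the corresponding equation holds on a set in $\mathcal W_{\{\xi,\eta\}}$. So the chain remains coherent when $\mathcal V$ is put on top. By largeness, no $g_\xi$ is one-to-one on a member of $\mathcal V$. Hence the bound is strict, by the standard fact that $g(\mathcal V)\equiv_{RK}\mathcal V$ only if $g$ is one-to-one on a member of $\mathcal V$ (see [2]). Iterating gives a strictly increasing chain of rapid P-points of length $\mathfrak c^+$, as in [5, 9].

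## 3. Coherence cannot be omitted

We build the ultrafilters of Theorem 3 from finite structures with a Ramsey property. This is an established way of producing P-points; see [3]. For an earlier failure of upper bounds among P-points, see Laflamme [7]. We need one external result.

**Theorem (Nešetřil–Rödl [8], Abramson–Harrington [1]; see [4, §2.3]).** *Let $B$ and $P$ be finite linearly ordered structures in a finite relational language. There is a finite linearly ordered structure $R$ with the following property. For every 2-colouring of the substructures of $R$ isomorphic to $B$, there is an embedding $e:P\to R$ such that all those contained in $e[P]$ have the same colour.*

The plan is as follows. We colour pairs of points by a function $d$ with countably many values, and call a triple $(x,y,z)$ **bad** if
$$y\ne z\quad\text{and}\quad d(x,y)=d(x,z).$$
We arrange two things for any P-point $\mathcal V$ with maps $g_\alpha$ onto all members of our chain. Each function $d(g_0,g_\alpha)$ is constant modulo $\mathcal V$, and no triple $(g_0,g_\alpha,g_\beta)$ is bad modulo $\mathcal V$. Together these require uncountably many colours.

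### 3.1. Patterns

For each $0<\beta<\omega_1$ fix a surjection $n\mapsto\beta[n]$ from $\omega$ onto $\beta$. Let $\Gamma$ be the free group on $a_0,a_1,\ldots$. For $\sigma=\langle n_1,\dots,n_l\rangle\in\omega^{<\omega}$ put $a_\sigma=a_{n_1}\cdots a_{n_l}$. Let $\prec$ be the Kleene–Brouwer order on $\omega^{<\omega}$: $\sigma\prec\tau$ if $\sigma$ properly extends $\tau$, or is smaller at the first place where they differ.

A *pattern* is a finite linearly ordered set $P$ with the following data.

* Each point has a *rank*, which is a countable ordinal.
* Each point $x$ has a finite, possibly empty, list of *children* $x\cdot0,\dots,x\cdot(k-1)\in P$. If $x$ has rank $\beta>0$, then $x\cdot n$ has rank $\beta[n]$. Points of rank $0$ have no children.
* There is a function $d:P^2\to\Gamma$.
* Some of the bad triples carry a *label* $J(x,y,z)\in2^{<\omega}$.

Define $x\cdot\sigma$ by iteration, with $x\cdot\emptyset=x$. Whenever $x\cdot\sigma$ and $x\cdot\tau$ exist, we require
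$$d(x\cdot\sigma,x\cdot\tau)=a_\sigma^{-1}a_\tau,\qquad\text{and}\qquad \sigma\prec\tau\ \Rightarrow\ x\cdot\sigma<x\cdot\tau. \tag{P}$$
Let $D(x)$ be the set of all points $x\cdot\sigma$. By (P), the map $\sigma\mapsto x\cdot\sigma$ is injective, $x=\max D(x)$, and $D(x)$ contains no bad triple.

A *morphism* from $P$ is an injection $h$ that preserves ranks, $d$, and the children existing in $P$, and such that $J(hx,hy,hz)$ is defined and extends $J(x,y,z)$ whenever the latter is defined. It need not preserve the order. Its range is a *copy* of $P$. A composition of morphisms is a morphism.

**Lemma 4.** *For every pattern $P$ and every $\beta<\omega_1$ there is a pattern $Q$ with the following property. For every 2-colouring of the rank $\beta$ points of $Q$, some copy of $P$ in $Q$ has all its rank $\beta$ points of one colour.*

*Proof.* We may assume that $P$ has a point of rank $\beta$.

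*Step 1: making all lists of children equally long.* Suppose $u$ has rank $\gamma>0$ and exactly $n$ children. Add a new childless point $v=u\cdot n$ of rank $\gamma[n]$, immediately below $u$ in the order. For old points $w$ put
$$d(w,v)=d(w,u)\,a_n,\qquad d(v,w)=a_n^{-1}d(u,w),\qquad d(v,v)=1.$$
The first part of (P) is clearly preserved. For the second, suppose $u=x\cdot\sigma$. Among the sequences $\tau$ for which $x\cdot\tau$ now exists, $\sigma^\frown n$ is the only new one, and it is the immediate $\prec$-predecessor of $\sigma$. So we again have a pattern.

Fix $k$ at least as large as the length of every list in $P$. Repeat the operation until every point of nonzero rank has exactly $k$ children. The process stops by König's lemma, since ranks decrease from parent to child. It suffices to prove the lemma for this enlarged pattern, which we again call $P$.

*Step 2: applying the Ramsey theorem.* View $P$ as an ordered relational structure. The relations are "$x$ has rank $\gamma$", "$y=x\cdot n$", "$d(x,y)=a$" and "$J(x,y,z)=w$", for the finitely many $\gamma,n,a,w$ that occur. The sets $D(x)$ carry no labels. So by (P) and Step 1, the substructures $D(x)$ with $x$ of rank $\beta$ are all isomorphic to one structure $B$. Take $R$ from the Ramsey theorem for $B$ and $P$.

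For each embedding $e:P\to R$ and each $x\in P$, put $\hat e(x)=e[D(x)]$. Let $Q$ be the set of all these subsets of $R$. Order them by their maxima, breaking ties arbitrarily. Since $\max\hat e(x)=e(x)$, each $\hat e:P\to Q$ is increasing.

Transport ranks, children, $d$ and labels from $P$ to $Q$ along all the maps $\hat e$. For ranks, $d$ and labels this is unambiguous, since they can be read off from the maxima in $R$. For children, suppose $\hat e(x)=\hat e'(x')$. Then $(e')^{-1}e$ is an isomorphism from $D(x)$ onto $D(x')$ sending $x$ to $x'$, so $\hat e(x\cdot n)=\hat e'(x'\cdot n)$.

Put $d=1$ on the remaining pairs. Each point of $Q$ lies, with all its descendants, in the range of one $\hat e$. Hence $Q$ satisfies (P), and each $\hat e$ is a morphism.

The rank $\beta$ points of $Q$ are substructures of $R$ isomorphic to $B$. Extend a given colouring of them to all such substructures, and take $e$ from the Ramsey theorem. Then $\hat e[P]$ is the required copy. ∎

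### 3.2. Rich sets

Let $\Omega=\omega_1\times\omega$ and $\Omega_{<\delta}=\delta\times\omega$. The points of $\Omega_\beta=\{\beta\}\times\omega$ have rank $\beta$. We give each point $x$ of rank $\beta>0$ children $x\cdot n\in\Omega_{\beta[n]}$ for all $n$, and we define total functions $d:\Omega^2\to\Gamma$ and $J:\Omega^3\to2^\omega$. Morphisms from patterns into $\Omega$ are defined as above. We do not impose (P) on $\Omega$. The only requirement is the following.

**(E)** *Suppose all ranks in a pattern $P$ are at most $\delta$. Then every morphism into $\Omega$ from the part of $P$ of rank less than $\delta$ has extensions $h_i$ $(i<\omega)$ to $P$ such that the sets $h_i[P]\cap\Omega_\delta$ are pairwise disjoint.*

This is arranged by recursion on $\delta$. Up to isomorphism, there are only countably many tasks $(P,h,i)$ at step $\delta$, where $h$ is the morphism to be extended. Reserve pairwise disjoint finite subsets of $\Omega_\delta$ for them, and define children, $d$ and $J$ as each task demands. Tasks do not conflict, because every new demand of a task involves one of its own reserved points and none reserved for another task. Define the remaining values on $\Omega_{<\delta+1}$ arbitrarily, respecting the ranks of children.

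Call $T\subseteq\Omega$ *rich* if, for every finite $F$, the set $T\setminus F$ contains a copy of every pattern. If $T$ is rich and $T\subseteq^*T'$, then $T'$ is rich. We need two further facts.

**(R1)** *If $T\supseteq\Omega\setminus\Omega_{<\delta}$, it suffices to check richness for patterns whose ranks are all less than $\delta$. In particular, $\Omega$ is rich.*

To see this, add the finitely many higher ranks one at a time, using (E).

**(R2)** *If $T$ is rich and $\{C_0,C_1\}$ is a partition of $\Omega_\beta$, then $T\setminus C_0$ or $T\setminus C_1$ is rich.*

Suppose not. Take patterns $P_i$ and finite sets $F_i$ such that $T\setminus(C_i\cup F_i)$ contains no copy of $P_i$. Let $P$ be the disjoint union of $P_0$ and $P_1$, with $P_0$ placed first and $d=1$ on mixed pairs. Take $Q$ from Lemma 4. A copy of $Q$ in $T\setminus(F_0\cup F_1)$ contains a copy of $P$ that misses $C_0$ or $C_1$, a contradiction.

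### 3.3. Obstacles

An *obstacle* is a countable set $E$ of tuples from $\Omega$ such that each point occurs in only finitely many of them, and one of the following holds.

* **(a)** $E$ consists of pairs, and $d$ is finite-to-one on $E$.
* **(b)** $E$ consists of bad triples, and there is $r\in2^\omega$ such that each neighbourhood of $r$ contains $J(t)$ for all but finitely many $t\in E$.

We say that a tuple *lies in* a set if all its entries belong to that set.

**Lemma 5.** *Let $E$ be an obstacle and $P$ a pattern. By adding and lengthening labels, we can turn $P$ into a pattern $P'$ such that the set of members of $E$ that lie in some copy of $P'$ is finite.*

*Proof.* In case (a), take $P'=P$, since $d$ has only finitely many values on $P$.

In case (b), give every bad triple of $P$ a label that extends its old label, if it had one, and is not an initial segment of $r$. A member of $E$ lying in a copy of $P'$ is the image of a bad triple of $P'$. So its $J$-value belongs to a fixed clopen set that omits $r$. This holds for only finitely many members of $E$. ∎

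### 3.4. Proof of Theorem 3

**The tower.** By CH, list in order type $\omega_1$ all quadruples $(\beta,A,f,E)$ where $\beta<\omega_1$, $A\subseteq\Omega_\beta$, $f:\omega\to\omega$ is increasing, and $E$ is an obstacle. We construct a $\subseteq^*$-decreasing sequence of rich sets $T_\xi\subseteq\Omega$, $\xi<\omega_1$, each with countable complement. For the $\xi$-th quadruple we ensure:

* **(i)** $T_\xi\cap\Omega_\beta$ is contained in $A$ or disjoint from it;
* **(ii)** $|T_\xi\cap(\{\beta\}\times f(m))|\le m$ for all $m$;
* **(iii)** no member of $E$ lies in $T_\xi$.

At stage $\xi$, choose a countable $\delta>\beta$ such that $\Omega_{<\delta}$ contains all entries of members of $E$ and the complements of all earlier $T_\eta$. Write $\xi$ as a union of finite sets $s_0\subseteq s_1\subseteq\cdots$. Put $R_k=\bigcap_{\eta\in s_k}T_\eta$, where the empty intersection is $\Omega$. These sets are rich and decreasing. By (R2), there is $C\in\{A,\Omega_\beta\setminus A\}$ such that $R_k\setminus C$ is rich for infinitely many $k$, and hence for all $k$.

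List the patterns with all ranks less than $\delta$, up to isomorphism, as $P_0,P_1,\dots$, with each appearing infinitely often. Let $P_k'$ be given by Lemma 5. Recursively choose a copy $K_k\subseteq R_k\setminus C$ of $P_k'$ that avoids the following three finite sets:

* $K_0\cup\dots\cup K_{k-1}$;
* $\{\beta\}\times f(|P_0|+\dots+|P_k|)$;
* the set of entries of those members of $E$ that meet an earlier $K_j$ or lie in some copy of $P_k'$.

Put
$$T_\xi=(\Omega\setminus\Omega_{<\delta})\cup\bigcup_kK_k .$$
The $K_k$ are disjoint and each is also a copy of $P_k$, so $T_\xi$ is rich by (R1). We have $T_\xi\subseteq^*R_k$ for all $k$. Also $T_\xi\cap C=\emptyset$, which gives (i).

If $K_k$ meets $\{\beta\}\times f(m)$, then $|P_0|+\dots+|P_k|<m$. This gives (ii).

For (iii), suppose a member of $E$ lies in $T_\xi$, and hence in $\bigcup_kK_k$. Let $K_k$ be the last of these sets that it meets. Then it either meets an earlier $K_j$ or lies in $K_k$. In both cases $K_k$ was chosen to avoid its entries, a contradiction.

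**The chain.** Put
$$\mathcal U_\beta=\{X\subseteq\Omega_\beta:T_\xi\cap\Omega_\beta\subseteq^*X\text{ for some }\xi\}.$$
By richness, each $T_\xi\cap\Omega_\beta$ is infinite. So (i) and (ii) show that $\mathcal U_\beta$ is a rapid P-point.

Let $\alpha<\beta$, say $\alpha=\beta[n]$, and let $X\in\mathcal U_\beta$ and $Y\in\mathcal U_\alpha$. Choose $\xi$ and a finite $F$ such that the points of $T_\xi\setminus F$ of rank $\beta$ are in $X$, and those of rank $\alpha$ are in $Y$. By Step 1 of Lemma 4, some pattern has a point of rank $\beta$ with $n+1$ children. A copy of this pattern in $T_\xi\setminus F$ gives $x\in X$ with $x\cdot n\in Y$. As $X$ and $Y$ were arbitrary, the map $x\mapsto x\cdot n$ sends $\mathcal U_\beta$ to $\mathcal U_\alpha$. Thus $\langle\mathcal U_\beta:\beta<\omega_1\rangle$ is a chain.

**No P-point is above the chain.** Suppose $\mathcal V$ is a P-point on $\omega$, and $g_\alpha:\omega\to\Omega_\alpha$ satisfies $g_\alpha(\mathcal V)=\mathcal U_\alpha$ for each $\alpha<\omega_1$. Every function on $\omega$ is constant or finite-to-one on some member of $\mathcal V$. In particular, each $g_\alpha$ is finite-to-one on a member of $\mathcal V$. Since $g_\alpha^{-1}[T_\xi]\in\mathcal V$ for all $\alpha$ and $\xi$, (iii) gives the following.

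$(*)$ *If $Y\in\mathcal V$, then no set of the form $\{(g_0(n),g_\alpha(n)):n\in Y\}$ or $\{(g_0(n),g_\alpha(n),g_\beta(n)):n\in Y\}$ is an obstacle.*

For each $\alpha$, the function $n\mapsto d(g_0(n),g_\alpha(n))$ has a constant value $c_\alpha\in\Gamma$ on a member of $\mathcal V$. Otherwise this function, $g_0$ and $g_\alpha$ would all be finite-to-one on a single $Y\in\mathcal V$. That would give an obstacle of type (a), contrary to $(*)$.

Since $\Gamma$ is countable, there are $\alpha<\beta$ with $c_\alpha=c_\beta$. The points $g_\alpha(n)$ and $g_\beta(n)$ have different ranks, so they are distinct. Hence the triple
$$t_n=(g_0(n),g_\alpha(n),g_\beta(n))$$
is bad for $\mathcal V$-almost all $n$.

Let $r\in2^\omega$ be the $\mathcal V$-limit of $J(t_n)$. Since $\mathcal V$ is a P-point, $J(t_n)$ converges to $r$ along some $Y\in\mathcal V$. Shrink $Y$ within $\mathcal V$ so that $t_n$ is bad for all $n\in Y$, and $g_0,g_\alpha,g_\beta$ are finite-to-one on $Y$. Then $\{t_n:n\in Y\}$ is an obstacle of type (b), contrary to $(*)$.

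So the chain has no P-point upper bound. In particular, none of its own terms bounds it, so it has a strictly increasing cofinal subsequence. That subsequence is the required chain. ∎
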